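\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\git}{/\!/}

\title[A short proof of the Kazhdan--Polishchuk theorem]
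{A short proof of the Kazhdan--Polishchuk theorem on nice representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The purpose of this paper is to give a short proof of the main theorem of
D.~Kazhdan and A.~Polishchuk \cite{KP}, which describes the Fourier transforms
of stable distributions on certain representations of $p$-adic groups. The
proof also removes a hypothesis from the theorem.

Fix a $p$-adic field $E$, a connected, simply connected semisimple group $G$
over $E$, and a representation $V$ of $G$ over $E$. The following terminology
comes from \cite{KP}.

\begin{defn}
$V$ is \emph{nice} if the stabilizer $H$ of a generic point is a connected
reductive group.
\end{defn}

For nice $V$ let $V_0\subset V$ be the open set of points with closed orbit and
with stabilizer conjugate to $H$ over $\ov E$. For $x\in V_0(E)$, restrict the
Killing form to the Lie algebra of the stabilizer of $x$, and let
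$\eps(x)=\pm1$ be the Hasse--Witt invariant of the resulting form.

\begin{defn}
A Schwartz--Bruhat function $\phi$ on $V(E)$ is \emph{antistable} (resp.\
\emph{$\eps$-antistable}) if the integral of $\phi$ (resp.\ $\eps\phi$) over
$\OO(E)$ vanishes for every $G$-orbit $\OO\subset V_0$. A distribution is
\emph{stable} (resp.\ \emph{$\eps$-stable}) if it annihilates all antistable
(resp.\ $\eps$-antistable) functions.
\end{defn}

The theorem says that the Fourier transform maps the stable distributions on
$V(E)$ onto the $\eps$-stable distributions on $V^\vee(E)$. For the adjoint
representation it is due to J.-L.~Waldspurger (\cite{Wa}, Cor.~1.6), and a proof
for $\eps\equiv1$ was outlined in \cite{Ka}. Theorem 2.4.1 of \cite{KP}
establishes it when $G$ is simple or $H$ is semisimple, and it is conjectured
there that this restriction can be dropped. We prove it for every nice
representation (theorem \ref{main}). We do not treat the companion theorems of
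\cite{KP} on antistable distributions and inner forms, nor the case $E=\R$ (for
real Lie algebras see \cite{CL}).

As in \cite{Wa} and \cite{KP}, we integrate the Poisson summation formula over
$G(\A)/G(F)$ for a number field $F$, with special test functions at auxiliary
places. We also rely on the same standard theorems about Galois cohomology and
Tamagawa numbers; they are stated in section \ref{orbitsec}. There are three
simplifications.

First, the auxiliary test function is a sum of wave packets, one for each
rational orbit in a geometric orbit. The Fourier transform of a wave packet is
a wave packet, so one second-order Taylor expansion computes the orbital
integrals on both sides, and the answer is a single, visibly non-zero term. This
replaces the variety of critical points, the stationary phase formula in
families, and the support and linear independence lemmas of \cite{KP} (sections
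1.2, 2.5 and 2.6 there). For Lie algebras, test functions whose orbital
integrals are controlled on both sides were constructed by Waldspurger
(\cite{Wa}, Prop.~8.2), and ours are in the same spirit.

Second, the sign is carried from one place to another by Hilbert reciprocity,
and the contribution of an orbit is found by counting the solutions of one
equation in a finite abelian group. So we use no $\kappa$-orbital integrals and
no inner forms of $(G,V)$, and we need not identify $\eps$ with a character.

Third, we use no classification. In \cite{KP} stabilizers that are not
semisimple are handled case by case from Elashvili's tables, which is why $G$
has to be simple there. We allow several auxiliary places and find them by
Hilbert's irreducibility theorem.

The paper is arranged as follows. Section \ref{algsec} contains the invariant
theory. In section \ref{locsec} we state the theorem and construct the test
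functions. Section \ref{globsec} contains the global argument. If $H$ is
semisimple, then section \ref{centresec} and proposition \ref{places} can be
skipped.

\medskip\noindent
{\it Notation}. $E$ is a finite extension of $\Q_p$, $F$ is a number field with
adele ring $\A$, and $\Ga_k$ is the absolute Galois group of a field $k$. We
write $\fg$ for the Lie algebra of $G$ and $Q$ for its Killing form. A point $x$
has orbit $\OO_x$ (an algebraic variety) and stabilizer $H_x$, with Lie algebra
$\fh_x$. Two $k$-points of one orbit are called \emph{stably conjugate}. The
Hasse--Witt invariant of a form $q=\sum a_ix_i^2$ over a local field is the
product of Hilbert symbols $\eps(q)=\prod_{i<j}(a_i,a_j)$. The letter $\Sch$
denotes Schwartz--Bruhat spaces, $\psi$ is a non-trivial additive character, and
$\hat\phi(\eta)=\int\phi(u)\psi(\lan\eta,u\ran)\,du$. References to \cite{KP}
follow the arXiv version; no result of that paper is used in the proofs.

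\section{Algebraic preliminaries}\label{algsec}

In this section $V$ is a nice representation over a number field or $p$-adic
field $k$. We fix an embedding of $k$ in $\C$.

\subsection{Generic points}\label{gensec}

Since $G$ is semisimple and $H$ is reductive, generic orbits are closed by
Popov's theorem \cite{Po}. Thus $V_0$ is the principal stratum of $V$, and
Luna's slice theorem \cite{Lu} gives the following standard facts.
\begin{itemize}
\item $V_0$ is the preimage of a smooth dense open set under the quotient map
$p:V\to V\git G$. On $V_0$ the map $p$ is smooth and its fibres are the orbits.
\item For $x\in V_0$ the group $H_x$ acts trivially on $V/\fg x$.
\item If $H$ is the stabilizer of a $k$-point of $V_0$ and $N$ is its
normalizer, then $V_0\simeq G\times^NV_0^H$. In particular, $x\mapsto H_x$ is a
morphism $V_0\to G/N$.
\end{itemize}
Multiplication by a non-zero scalar preserves $V_0$ and does not change
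stabilizers. For $x\in V_0$ the form $Q|_{\fh_x}$ is non-degenerate, being
definite on a compact real form of $\fh_x$. Hence $\fg=\fh_x\oplus\fm_x$, where
$\fm_x$ is the orthogonal complement.

If $x$ and $gx$ are $k$-points, $g\in G(\ov k)$, then $g^{-1}\sigma(g)\in H_x$
for all $\sigma\in\Ga_k$. Therefore $g$ takes $H_x$-fixed $k$-points of $V$ or
$V^\vee$ to $k$-points.

\subsection{Critical pairs}

The next lemma shows, among other things, that $V^\vee$ is nice, so that
$V_0^\vee$ is defined.

\begin{defn}
Points $x\in V_0$ and $\xi\in V_0^\vee$ form a \emph{critical pair} if
$$\lan\xi,\fg x\ran=0\qquad\text{and}\qquad V=\fg x\oplus(\fg\xi)^\perp.$$
\end{defn}

The first condition says that $x\in(\fg\xi)^\perp$, and the second is equivalent
to $V^\vee=\fg\xi\oplus(\fg x)^\perp$. So the definition is symmetric in $V$ and
$V^\vee$.

\begin{lem}\label{pairs}
{\rm(a)} $V^\vee$ is nice, and every $k$-point of $V_0$ or $V_0^\vee$ belongs to
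a critical pair defined over $k$.

{\rm(b)} For a critical pair we have $H_x=H_\xi$, and this group acts trivially
on $(\fg\xi)^\perp$.
\end{lem}

\begin{proof}
(a) As in \cite{KP}, we use the minimal vectors of Kempf and Ness \cite{KN}.
Choose a Hermitian inner product on $V(\C)$ invariant under a maximal compact
subgroup of $G(\C)$, and let $\theta$ be the antiholomorphic involution fixing
this subgroup. The antilinear bijection $u\mapsto u^*=(\cdot,u)$ from $V$ to
$V^\vee$ satisfies $(gu)^*=\theta(g)u^*$. Hence $V^\vee$ is nice and
$V_0^*=V_0^\vee$.

Every orbit in $V_0(\C)$ is closed, so it contains a vector $u$ of minimal
length, and then $\lan u^*,\fg u\ran=0$. Since $\fg u^*=(\fg u)^*$, the space
$(\fg u^*)^\perp$ is the Hermitian complement of $\fg u$. Thus $(u,u^*)$ is a
critical pair. Translating by $G(\C)$, we see that for $x\in V_0(k)$ the set of
$\xi$ forming a critical pair with $x$ is non-empty. It is Zariski open in the
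vector space $(\fg x)^\perp$, so it has a $k$-point. The same argument applies
to $V^\vee$.

(b) $H_\xi$ acts trivially on $V^\vee/\fg\xi$, hence on the dual space
$(\fg\xi)^\perp$, which contains $x$. So $H_\xi\subset H_x$, and equality follows
by symmetry.
\end{proof}

To a critical pair we attach the forms
$$b(X,Y)=\lan\xi,XYx\ran=-\lan X\xi,Yx\ran,\qquad q(X)=\tfrac12b(X,X)$$
on $\fm_x$. The first condition in the definition makes $b$ symmetric, and the
second makes it non-degenerate. It is $H_x$-invariant and does not change when
$x$ and $\xi$ exchange roles. We call $q$ the \emph{Hessian} of the pair.

\subsection{The centre of the generic stabilizer}\label{centresec}

\begin{lem}\label{centre}
Over $\ov k$, the normalizer $N$ fixes no non-trivial cocharacter of the centre
of $H$.
\end{lem}

\begin{proof}
Suppose that $N$ fixes $\la\ne0$. The sum of the positive weight spaces of $\la$
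in $\fg$ is an $N$-stable subspace of some dimension $d>0$. Its top exterior
power is an $N$-stable line in $\bigwedge^d\fg$ on which $\la$, and hence $H$,
acts non-trivially. We obtain a $G$-morphism
$V_0\to G/N\to\mathbb P(\bigwedge^d\fg)$ taking $x$ to a line on which $H_x$ acts
non-trivially. Lift it to a polynomial map $P:V\to\bigwedge^d\fg$ whose
coordinates have no common factor. The lift is unique up to a scalar, and $G$
has no non-trivial characters, so $P$ is equivariant. Thus $H_x$ fixes $P(x)$,
which is a contradiction for any $x\in V_0$ with $P(x)\neq0$.
\end{proof}

\section{Orbital integrals over $p$-adic fields}\label{locsec}

In this section $V$ is a nice representation over $E$.

\subsection{Statement of the theorem}\label{statesec}

Each orbit $\OO\subset V_0$ with an $E$-point carries a $G$-invariant top-degree
form, unique up to a scalar. Integrals over $\OO(E)$ are taken with respect to
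its absolute value. The set $\OO(E)$ is a finite union of open $G(E)$-orbits.
For $\phi\in\Sch(V(E))$ and $y\in\OO(E)$ we put
$$I(\phi)(y)=\int_{G(E)y}\phi.$$

To treat both directions of the theorem at once, we let $s$ be one of the
functions $1$, $\eps$ on $V_0(E)$, and let $s^\vee$ be the other one, taken on
$V_0^\vee(E)$. The word ``$1$-antistable'' means ``antistable''.

The set of $y\in V_0(E)$ with $\int_{\OO_y(E)}s\phi\neq0$ is open. Indeed, over
a compact open neighbourhood of $p(y)$ the function $s\phi$ is locally constant
with compact support and $p$ is a submersion, so the push-forward of
$s\phi\,du$ has locally constant density. In particular, our definitions do not
change if $V_0$ is replaced by a smaller dense invariant Zariski open set, as is
done in \cite{KP}.

\begin{thm}\label{main}
Let $V$ be any nice representation of a simply connected semisimple group over a
$p$-adic field $E$. A function $\phi\in\Sch(V(E))$ is antistable if and only if
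$\hat\phi$ is $\eps$-antistable. Consequently, the Fourier transform maps the
space of stable distributions on $V(E)$ onto the space of $\eps$-stable
distributions on $V^\vee(E)$.
\end{thm}

The proof is given in section \ref{proofsec}. Its local ingredient is
proposition \ref{test}.

\subsection{The Weil constant of the Hessian}

Let $q(X)=\frac12b(X,X)$ be a non-degenerate quadratic form over $E$, and let
$dX$ be the self-dual measure for $\psi\circ b$. By \cite{We1} (Theorem 2 and
nos.~25--28) there is a constant $\gamma(q)\neq0$ such that
\begin{equation}\label{weil}
\int\Big(\int\alpha(X)\psi(-b(X,Y))\,dX\Big)\psi(q(Y))\,dY
=\gamma(q)\int\alpha(X)\psi(-q(X))\,dX
\end{equation}
for all Schwartz--Bruhat functions $\alpha$. It is multiplicative in orthogonal
sums, and $\gamma(q')/\gamma(q)=\eps(q)\eps(q')$ if $q$ and $q'$ have equal ranks
and discriminants. This applies when $q'$ is the twist of $q$ by a class in
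$H^1(E,\operatorname{SO}(q))$. In that case, by Springer's formula \cite{Sp},
$\eps(q)\eps(q')$ is the image of the class in $H^2(E,\pm1)=\{\pm1\}$ under the
coboundary map of the spin covering.

\begin{lem}\label{sign}
Let $(x,\xi)$ and $(x',\xi')=(gx,g\xi)$, where $g\in G(\ov E)$, be critical pairs
over $E$ with Hessians $q$ and $q'$. Then
$\gamma(q')=\eps(x)\eps(x')\gamma(q)$.
\end{lem}

\begin{proof}
The forms $q'$, $Q|_{\fm_{x'}}$, $Q|_{\fh_{x'}}$ are the twists of $q$,
$Q|_{\fm_x}$, $Q|_{\fh_x}$ by the cocycle $g^{-1}\sigma(g)$. It takes values in
the connected group $H_x$, which acts through the special orthogonal groups.
Write $q(X)=Q(aX,X)$, where $a$ is a self-adjoint automorphism of $\fm_x$
commuting with $H_x$. Over $\ov E$ it has a square root which is a polynomial in
$a$, and this square root is an $H_x$-equivariant isometry between $q$ and
$Q|_{\fm_x}$. So the two spin coverings pull back to extensions of $H_x$ by
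$\pm1$ which are isomorphic over $\ov E$. Since $H_x$ is connected, the
isomorphism is unique, hence defined over $E$. The two coboundary maps therefore
agree, and
$$\frac{\gamma(q')}{\gamma(q)}
=\frac{\gamma(Q|_{\fm_{x'}})}{\gamma(Q|_{\fm_x})}
=\frac{\gamma(Q|_{\fh_x})}{\gamma(Q|_{\fh_{x'}})}=\eps(x)\eps(x').$$
The middle equality holds because $\fh_x\oplus\fm_x=\fg=\fh_{x'}\oplus\fm_{x'}$.
\end{proof}

\begin{rem}
This is Lemma 2.3.1(b) of \cite{KP}, and the use of spin coverings comes from
there. The square root replaces a computation with fundamental groups.
\end{rem}

\subsection{Wave packets}

Fix a critical pair $(x,\xi)$ over $E$, with stabilizer $H$ and Hessian $q$. Let
$\fm$ and $L$ be the spaces of $E$-points of $\fm_x$ and $(\fg\xi)^\perp$, and put
$d=\dim\fm$. Thus $V(E)=\fm x\oplus L$, and $H$ fixes $L$ pointwise. We identify
the orbit of every point whose stabilizer is $H$ with $G/H$, and normalize the
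measure on it to be the self-dual measure $dX$ on the tangent space $\fm$.

For $\Phi\in\Sch(V(E))$ and $t\in E^*$ define the \emph{wave packet} $\Phi_t$ by
$$\Phi_t(tx+u)=\psi(-t\lan\xi,u\ran)\,\Phi(u).$$
Its Fourier transform is given by
\begin{equation}\label{ft}
\widehat{\Phi_t}(t\xi+\eta)
=\psi(t^2\lan\xi,x\ran)\,\psi(t\lan\eta,x\ran)\,\hat\Phi(\eta).
\end{equation}
Up to the first factor, this is the wave packet attached to the pair $(\xi,x)$,
the function $\hat\Phi$ and the character $\psi^{-1}$.

\begin{lem}\label{packet}
Let $\Lambda\subset L$ be a sufficiently small lattice, so that in particular
$x+\Lambda\subset V_0^H$. Let $|t|$ be sufficiently large in terms of $\Lambda$
and $\Phi$. Then $\Phi_t$ is supported on the union of the orbits $G(E)(tx+n)$,
$n\in t\Lambda$, no two of which are stably conjugate, and for $n\in t\Lambda$
$$I(\Phi_t)(tx+n)=|t|^{-d}\,\psi(-t\lan\xi,n\ran)
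\int_{\fm}\Phi(Xx+n)\,\psi(-q(X))\,dX.$$
\end{lem}

\begin{proof}
Choose lattices $M\subset\fm$ and $\Lambda\subset L$ so small that
$(X,n)\mapsto\exp(X)(x+n)$ is an analytic isomorphism of $M\times\Lambda$ onto a
neighbourhood $U$ of $x$ in $V_0(E)$, that $p$ is injective on $x+\Lambda$, and
that $X\mapsto\exp(X)H$ preserves measure on $M$. This is possible because $L$ is
a complement to $\fm x=\ker dp_x$. Introduce coordinates on $tU$ by
$$tx+u=\exp(X/t)(tx+n),\qquad (X,n)\in tM\times t\Lambda.$$
The $G$-orbits are cut out in $tU$ by fixing $n$, and the measure on them is
$|t|^{-d}dX$.

For large $|t|$ the support of $\Phi_t$ lies in $tU$. On it $(X,n)$ is bounded
independently of $t$, since the inverse of the chart on $U$ is Lipschitz. So
$\Phi(u)$ and $\Phi(Xx+n)$ both vanish for $(X,n)$ outside a fixed bounded set.
On that set
$$u=Xx+n+t^{-1}\big(Xn+\tfrac12X^2x\big)+O(t^{-2}).$$
Since $\lan\xi,Xx\ran=\lan\xi,Xn\ran=0$, this gives
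$t\lan\xi,u\ran=t\lan\xi,n\ran+q(X)+O(t^{-1})$. As $\Phi$ and $\psi$ are uniformly
locally constant, for large $|t|$ we have
$$\Phi_t(tx+u)=\psi\big(-t\lan\xi,n\ran-q(X)\big)\,\Phi(Xx+n)$$
throughout $tU$. It remains to integrate over $X$.
\end{proof}

\begin{prop}\label{test}
For every $\xi\in V_0^\vee(E)$ there is $f\in\Sch(V(E))$ such that

{\rm(i)} every point in the support of $f$ is stably conjugate to a point of
$V_0(E)$ whose stabilizer is $H_\xi$;

{\rm(ii)} $s\,I(f)$ is constant on $\OO(E)$ for every orbit $\OO\subset V_0$;

{\rm(iii)} $s^\vee I(\hat f)$ is a non-zero constant on $\OO_\xi(E)$.
\end{prop}

\begin{proof}
Include $\xi$ in a critical pair $(x,\xi)$ and keep the notation above. Choose
$g_i\in G(\ov E)$ such that the cosets $g_iH$ represent the $G(E)$-orbits in
$(G/H)(E)$. The critical pairs $(x_i,\xi_i)=(g_ix,g_i\xi)$ and the maps $g_i|_L$
are defined over $E$. Let $\fm_i$, $b_i$, $q_i$ be the objects attached to these
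pairs. Since $g_i$ carries $q$ to $q_i$, all the pairs give the same
normalization of the measures on orbits.

Choose $\alpha_i\in\Sch(\fm_i)$ with $\int\alpha_i(X)\psi(-q_i(X))\,dX=s(x_i)$,
choose a small lattice $\Lambda\subset L$, and put
$$\Phi^i(Xx_i+g_in)=\alpha_i(X)\,1_\Lambda(n)\qquad(X\in\fm_i,\ n\in L).$$
Let $f_0=\sum_i\Phi^i_t$, where $\Phi^i_t$ is the wave packet attached to
$(x_i,\xi_i)$ and $|t|$ is large.

By lemma \ref{packet}, an orbit meeting the support of $f_0$ contains a point
$tx+n$ with $n\in t\Lambda$. This gives (i) for $f_0$. The $G(E)$-orbits in it are
represented by the points $y_i=g_i(tx+n)$. Only the $i$-th packet contributes at
$y_i$, so
$$I(f_0)(y_i)=|t|^{-d}\,\psi(-t\lan\xi,n\ran)\,1_\Lambda(n)\,s(x_i).$$
Since $H_{y_i}=H_{x_i}$, we have $s(y_i)=s(x_i)$. This gives (ii) for $f_0$.

For $Y\in\fm_i$ the functional $Y\xi_i$ vanishes on $g_iL$, so
$$\hat\Phi^i(Y\xi_i)=c\int\alpha_i(X)\psi(-b_i(X,Y))\,dX.$$
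The constant $c>0$ does not depend on $i$, because $g_i$ has determinant $1$ on
$V$ and carries $q$ to $q_i$. Now apply lemma \ref{packet} on $V^\vee$, with
$n=0$, to the packets (\ref{ft}). Using (\ref{weil}) we get
$$I(\hat f_0)(t\xi_i)=c'\int\hat\Phi^i(Y\xi_i)\,\psi(q_i(Y))\,dY
=cc'\,\gamma(q_i)\,s(x_i),$$
where $c'=|t|^{-d}\psi(t^2\lan\xi,x\ran)$. By lemma \ref{sign} this is a fixed
non-zero multiple of $\eps(x_i)s(x_i)=s^\vee(t\xi_i)$. Thus (iii) holds for $f_0$
with $t\xi$ in place of $\xi$, and $f(u)=f_0(u/t)$ has all three properties.
\end{proof}

\section{The global argument}\label{globsec}

In sections \ref{convsec} and \ref{orbitsec}, $V$ is a nice representation over
$F$. We put $[G]=G(\A)/G(F)$.

\subsection{Convergence}\label{convsec}

Call $y\in V_0(F)$ \emph{elliptic} if the centre of $H_y$ contains no non-trivial
$F$-split torus. This depends only on the stable conjugacy class of $y$.

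\begin{lem}\label{conv}
For $f\in\Sch(V(\A))$ we have
$\int_{[G]}\sum_{y\ \mathrm{elliptic}}|f(gy)|\,dg<\infty$.
\end{lem}

\begin{proof}
Restricting scalars, we may assume that $F=\Q$. Let $T\subset G$ be a maximal
split torus and $\fa=X_*(T)\otimes\R$. For a representation $U$ of $T$ and
$\la\in\fa$ put $\ell_U(\la)=\sum_\chi\max(0,-\chi(\la))$, where $\chi$ runs over
the weights of $U$ with multiplicities. Since $[G]$ is covered by a Siegel set
\cite{Go}, there is a compact set $C\subset G(\A)$ such that for all
$\varphi\geq0$
$$\int_{[G]}\varphi\ll\int_{\fa}\sup_{c\in C}\varphi(c\exp\la)\,
e^{-\ell_\fg(\la)}\,d\la.$$

Choose a basis of $V$ consisting of weight vectors, of weights $\chi_j$. Scale it
so that $f(c\exp(\la)y)=0$ for $c\in C$ and $y\in V(\Q)$ unless the coordinates
$y_j$ are integers. Fix the set $J$ of indices of the non-zero coordinates of
some elliptic point $y^0$, and put $m(\la)=\max(0,\max_{j\in J}\chi_j(\la))$. For
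integral $y$ with the same set $J$, and for any $r>0$, the rapid decay of $f$
gives
$$|f(c\exp(\la)y)|\ll_r e^{-rm(\la)}\prod_j\big(1+e^{\chi_j(\la)}|y_j|\big)^{-2}.$$
The sum of the last product over all integral $y$ is $\ll e^{\ell_V(\la)}$. So it
suffices to find $r$ such that the positively homogeneous function
$\ell_V-\ell_\fg-rm$ is negative on $\fa\setminus0$. By compactness of the unit
sphere, such an $r$ exists provided that $\ell_V<\ell_\fg$ at the non-zero points
of the cone $m=0$.

The kernels of the weights of $V$ and $\fg$ cut this cone into pointed rational
cones on which $\ell_V$ and $\ell_\fg$ are linear. Hence we need only consider a
non-zero cocharacter $\la$ with $m(\la)=0$. Then $z=\lim_{t\to\infty}\la(t)y^0$
exists. It is a rational point of the closed orbit $\OO_{y^0}$, so it is
elliptic, and $\la$ is a non-central cocharacter of $H_z$. As a representation of
$H_z$, the space $V$ is the sum of $\fg/\fh_z$ and a trivial representation.
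Therefore $\ell_\fg(\la)-\ell_V(\la)$ is the sum of the absolute values of the
negative weights of $\la$ on $\fh_z$, which is positive.
\end{proof}

\begin{rem}
Estimates of this kind go back to Weil \cite{We2}; for prehomogeneous spaces see
\cite{FL}. The global argument in \cite{KP} makes $[G]$ compact by taking $G$
compact at a real place. That requires a non-degenerate invariant quadratic form
on $V$, which need not exist, so we use the lemma instead.
\end{rem}

\subsection{The contribution of an orbit}\label{orbitsec}

Let $y\in V_0(F)$ be elliptic, $\OO=\OO_y$ and $H=H_y$. We are going to compute
$$\Theta_\OO(f)=\int_{[G]}\sum_{z\in\OO(F)}f(gz)\,dg.$$
Let $\pi_1(H)$ be the quotient of the cocharacter lattice of $H$ by the coroot
lattice. This Galois module is unchanged by inner twisting, and
$\pi_1(H)\otimes\Q$ is the space of rational cocharacters of the centre. Define
finite groups by taking coinvariants:
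$$A=\pi_1(H)_{\Ga_F},\qquad A_v=(\pi_1(H)_{\Ga_{F_v}})_{\mathrm{tors}}.$$
There are natural maps $A_v\to A$. Write $\ker^1$ for the set of classes in $H^1$
which are trivial at every place. We use three standard theorems.
\begin{enumerate}
\item $H^1(F_v,G)=1$ for finite $v$, and $\ker^1(F,G)=1$ (Kneser, Harder,
Chernousov; see \cite{PR}, Ch.~6).
\item There are maps of pointed sets $H^1(F_v,H)\to A_v$, bijective for finite
$v$, such that an element of $\bigoplus_vH^1(F_v,H)$ comes from $H^1(F,H)$ if and
only if the sum of its images in $A$ is zero (\cite{K2}, 1.2 and 2.6).
\item The Tamagawa number of $H$ satisfies $\tau(H)\,|\ker^1(F,H)|=|A|$
(\cite{K1}, (4.2.2) and (5.1.1), and \cite{K3}).
\end{enumerate}
Kottwitz states these results in terms of the centre of the dual group, whose
character group is $\pi_1(H)$.

For a field $k\supset F$, the $G(k)$-orbits in $\OO(k)$ correspond to the kernel
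of $H^1(k,H)\to H^1(k,G)$. So (1) and (2) give maps
$$\inv_v:G(F_v)\backslash\OO(F_v)\to A_v,$$
which vanish at $y$ and are bijective for finite $v$. As $H$ is connected, Lang's
theorem shows that the $G(\A)$-orbits in $\OO(\A)$ are open and are determined by
their local classes, almost all of which are trivial. By (1) and (2), a point
$z\in\OO(\A)$ lies in $G(\A)\OO(F)$ if and only if
\begin{equation}\label{recip}
\sum_v\inv_v(z_v)=0\quad\text{in }A.
\end{equation}
By (1), for $z\in\OO(F)$ the rational points of $G(\A)z$ form exactly
$|\ker^1(F,H_z)|$ orbits of $G(F)$. Unfolding the integral and applying (3) to
the groups $H_z$, we obtain the mass formula (cf.\ \cite{BR})
\begin{equation}\label{mass}
\Theta_\OO(f)=\sum_{z\in G(F)\backslash\OO(F)}\tau(H_z)\int_{G(\A)z}f\,d\mu
=|A|\int_{G(\A)\OO(F)}f\,d\mu.
\end{equation}
Here $\mu$ is the Tamagawa measure on $\OO(\A)$. It is the product of the local
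measures of section \ref{statesec}, with convergence factors that depend only on
the Galois module of characters of $H_z$ and so do not depend on $z$.

Now fix a finite place $v_0$ and a non-empty finite set $\Sigma$ of other finite
places, and put $S=\Sigma\cup\{v_0\}$. A superscript $S$ denotes the components
outside $S$.

\begin{defn}
A point $y\in V_0(F)$ is \emph{$\Sigma$-admissible} if it is elliptic and the
image of $A_{v_0}$ in $A$ is contained in the image of
$\bigoplus_{w\in\Sigma}A_w$.
\end{defn}

\begin{prop}\label{orbit}
Let $y$ be $\Sigma$-admissible and $\OO=\OO_y$. Let
$f=f_{v_0}\otimes\bigotimes_{w\in\Sigma}f_w\otimes f^S$, where $s\,I(f_w)$ is a
constant $c_w$ on $\OO(F_w)$ for each $w\in\Sigma$.

{\rm(a)} If $\int_{\OO(F_{v_0})}sf_{v_0}=0$, then $\Theta_\OO(f)=0$.

{\rm(b)} The converse holds if all $c_w$ are non-zero, $f^S\geq0$, $f^S(y)>0$, and
$f^S$ vanishes on $\OO(\A^S)\setminus G(\A^S)y$.
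\end{prop}

\begin{proof}
The function $s$ is defined at every place. By Hilbert reciprocity
$\prod_vs(z_v)=1$ for $z\in\OO(F)$, and hence for $z\in G(\A)\OO(F)$. In
(\ref{mass}) fix $z_{v_0}$ and $z^S$, and integrate over the components in
$\Sigma$. By (\ref{recip}), the domain of integration consists of one
$\prod_wG(F_w)$-orbit for each solution $(a_w)\in\bigoplus_{w\in\Sigma}A_w$ of
$$\sum_wa_w=-\inv_{v_0}(z_{v_0})-\sum_{v\notin S}\inv_v(z_v)\quad\text{in }A.$$
By admissibility the number $\nu(z^S)$ of solutions does not depend on $z_{v_0}$.
Each of these orbits contributes
$$\prod_wc_ws(z_w)=\Big(\prod_wc_w\Big)s(z_{v_0})\,s(z^S),
\qquad\text{where } s(z^S)=\prod_{v\notin S}s(z_v).$$
Integrating over $z_{v_0}$ and then over $z^S$, we find that $\Theta_\OO(f)$ is a
positive multiple of
$$\Big(\prod_wc_w\Big)\int_{\OO(\A^S)}\Big(\int_{\OO(F_{v_0})}sf_{v_0}\Big)
\nu(z^S)\,s(z^S)\,f^S(z^S)\,d\mu^S.$$
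This proves (a). It also proves (b), since $\nu(z^S)s(z^S)$ is a non-zero
constant on $G(\A^S)y$.
\end{proof}

\subsection{Choice of global data}

We return to a nice representation $V$ of $G$ over $E$. A \emph{global model} is
a number field $F$ with a place $v_0$ such that $F_{v_0}=E$, together with a group
and a representation over $F$ which become $(G,V)$ over $E$.

\begin{lem}\label{model}
A global model exists.
\end{lem}

\begin{proof}
Choose bases in $\fg$ and $V$. The structure constants of the bracket and of the
action form an $E$-point of an orbit $Z$ of $\GL(\fg)\times\GL(V)$. This orbit is
defined over $\Q$, since over $\ov E$ the pair $(\fg,V)$ comes from a split pair
over $\Q$. The orbit map is a submersion, so nearby points of $Z(E)$ define pairs
isomorphic to $(\fg,V)$ over $E$. Since $Z$ is smooth, \'etale coordinates show
that points algebraic over $\Q$ are dense in $Z(E)$. Thus $(\fg,V)$ is defined
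over a number field contained in $E$, which we may enlarge to be dense in $E$.
As $G$ is simply connected, $(G,V)$ is defined over the same field.
\end{proof}

If $H$ is semisimple, then $\pi_1(H)$ is finite and all the maps $A_w\to A$ are
surjective. In that case the next proposition holds trivially, with any model and
any $\Sigma$. In general we use the familiar device of forcing a Galois group to
be as large as possible by prescribing Frobenius classes (see \cite{Se}).

\begin{prop}\label{places}
Let $U\subset V_0^\vee(E)$ be open and non-empty. There are a global model, a set
$\Sigma$ and a $\Sigma$-admissible point $\xi\in V_0^\vee(F)\cap U$ with the
following property. If $y\in V_0(F)$ is stably conjugate, at each $w\in\Sigma$,
to a point of $V_0(F_w)$ whose stabilizer is $H_\xi$, then $y$ is
$\Sigma$-admissible.
\end{prop}

\begin{proof}
Start with a model over $F_0\subset E$. Let $H$ be the stabilizer of a point of
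$V_0^\vee(F_0)$, $N$ its normalizer, and $\Pi=\pi_1(H)$. Replacing $F_0$ by the
intersection of $E$ with the splitting field of $\Pi$, we may assume that
$\Ga_{F_0}$ and $\Ga_E$ have the same image in $\Aut(\Pi)$. This image normalizes
that of $N$, and the identity component $N^0$ acts trivially. So the product of
the two images is a finite group $W$. By lemma \ref{centre}, $\Pi_W$ is finite.

Let $y$ be a point of $V_0$ or $V_0^\vee$ over a field $k\supset F_0$. By lemma
\ref{pairs} we can write $H_y=gHg^{-1}$ with $g\in G(\ov k)$. This identifies
$\pi_1(H_y)$ with $\Pi$, on which $\sigma\in\Ga_k$ now acts by
$g^{-1}\sigma(g)\circ\sigma$. Let $D_k(y)\subset W$ be the image of $\Ga_k$. We
consider subgroups of $W$ up to conjugacy. Then $D_k(y)$ depends only on $H_y$,
and it is unchanged under stable conjugacy of $y$. For local $k$ it is locally
constant in $y$, because the $G(k)$-orbits in $(G/N)(k)$ are open. Let
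$\mathcal T$ be the set of subgroups $D_E(y)$. By lemma \ref{pairs} it is the same
for $V$ as for $V^\vee$.

Choose an extension $F/F_0$ of degree greater than $|\mathcal T|$ in which the
place defined by $E$ splits completely, and let $v_0$ be one of the places above
it. Since $F$ embeds in $E$, the image of $\Ga_F$ in $\Aut(\Pi)$ is still that of
$\Ga_{F_0}$.

We claim that $D_F(\eta)=W$ for some $\eta\in V_0^\vee(F)$. The finite \'etale
covering $Y=G\times^{N^0}(V_0^\vee)^H$ of $V_0^\vee$ is geometrically
irreducible, since $(V_0^\vee)^H$ is open in a vector space. Let $F'/F$ be the
splitting field of $\Pi$. By Hilbert's irreducibility theorem, the fibre of
$Y\otimes_FF'\to V_0^\vee$ over some $F$-point $\eta$ is connected. Writing
$H_\eta=gHg^{-1}$, this says that $(g^{-1}\sigma(g)N^0,\sigma|_{F'})$ takes all
values in $N/N^0\times\operatorname{Gal}(F'/F)$, which proves the claim. By
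Chebotarev's theorem, each cyclic subgroup of $W$ is then equal to
$D_{F_w}(\eta)$ for infinitely many $w$.

Using these places, and the places other than $v_0$ with completion $E$, we can
choose $\Sigma$ and points $\xi_w\in V_0^\vee(F_w)$, $w\in\Sigma$, such that the
groups $D_{F_w}(\xi_w)$ include all cyclic subgroups of $W$ and all members of
$\mathcal T$. By weak approximation there is $\xi\in V_0^\vee(F)\cap U$ with
$D_{F_w}(\xi)=D_{F_w}(\xi_w)$ for all $w\in\Sigma$.

Let $y$ be either $\xi$ or a point as in the statement. Then
$D_{F_w}(y)=D_{F_w}(\xi_w)$ for $w\in\Sigma$, so $D_F(y)$ meets every conjugacy
class of $W$. A finite group is not the union of the conjugates of a proper
subgroup, so $D_F(y)=W$. Thus $\pi_1(H_y)_{\Ga_F}=\Pi_W$ is finite, and $y$ is
elliptic. Finally, $D_{F_{v_0}}(y)$ belongs to $\mathcal T$, so it is conjugate in
$W$ to $D_{F_w}(y)$ for some $w\in\Sigma$. Hence $A_{v_0}$ and $A_w$ have the same
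image in $A=\Pi_W$.
\end{proof}

\subsection{Proof of the theorem}\label{proofsec}

We show that if $\phi$ is $s$-antistable, then $\hat\phi$ is
$s^\vee$-antistable. Taking $s=1$ gives one implication of theorem \ref{main}.
Taking $s=\eps$, with $V^\vee$ in place of $V$, gives the other by Fourier
inversion. The assertion about distributions follows by passing to annihilators.

Suppose that $\phi$ is $s$-antistable and $\hat\phi$ is not $s^\vee$-antistable.
By section \ref{statesec}, the set $U$ of $\eta\in V_0^\vee(E)$ with
$\int_{\OO_\eta(E)}s^\vee\hat\phi\neq0$ is open and non-empty.

\medskip\noindent
STEP 1. We construct a global test function. Choose $F$, $v_0$, $\Sigma$ and
$\xi\in U$ as in proposition \ref{places}, and choose a non-trivial character of
$\A/F$. Its component at $v_0$ is $\psi(a\,\cdot)$ for some $a\in E^*$. Put
$f_{v_0}(u)=\phi(au)$. This function is $s$-antistable, and its Fourier transform
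for the new character is a non-zero multiple of $\hat\phi$. For $w\in\Sigma$ let
$f_w$ be the function attached to $\xi$ by proposition \ref{test}. Put
$$f=f_{v_0}\otimes\bigotimes_{w\in\Sigma}f_w\otimes f^S,$$
where $f^S$ is chosen so that $\hat f^S$ is non-negative, is positive at $\xi$,
and is supported in a small compact neighbourhood of $\xi$ in $V^\vee(\A^S)$.

We impose two conditions on this neighbourhood. First, it should meet
$\OO_\xi(\A^S)$ only in the open subset $G(\A^S)\xi$. Second, the image of the
support of $\hat f$ in $(V^\vee\git G)(\A)$ should contain no $F$-point other than
$p(\xi)$. This image is compact, so it contains only finitely many $F$-points,
and shrinking the neighbourhood removes those different from $p(\xi)$.

\medskip\noindent
STEP 2. By the Poisson summation formula and the second condition, for every
$g\in G(\A)$ we have
$$\sum_{y\in V(F)}f(gy)=\sum_{\eta\in V^\vee(F)}\hat f(g\eta)
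=\sum_{\eta\in\OO_\xi(F)}\hat f(g\eta).$$
By propositions \ref{test}(i) and \ref{places}, every $y$ contributing to the left
side lies in $V_0(F)$ and is $\Sigma$-admissible, hence elliptic. So lemma
\ref{conv} allows us to integrate over $[G]$ orbit by orbit:
$$\sum_\OO\Theta_\OO(f)=\Theta_{\OO_\xi}(\hat f),$$
where $\OO$ runs over the orbits of $\Sigma$-admissible points. Since $f_{v_0}$ is
$s$-antistable, every term on the left vanishes by propositions \ref{test}(ii)
and \ref{orbit}(a). Since $\xi\in U$, the right side is non-zero by proposition
\ref{test}(iii) and proposition \ref{orbit}(b), applied to $V^\vee$ and $s^\vee$.
This contradiction proves theorem \ref{main}. \qed

\end{document}
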